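\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\G}{\Gamma_\chi}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Integral Representation of\\ Hydraulic Permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Bi, Ou and Zhang
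\cite{BOZ}: the permeabilities of a porous material, of a bubbly fluid and of a
two-fluid mixture with complex viscosity ratio are values of a single integral
representation formula (IRF). The two iterative constructions of the original
proof are replaced by an orthogonality argument, and the theory of
matrix-valued Stieltjes functions is not needed. The proof applies to Lipschitz
inclusions. It also reduces the interval that carries the measure from
$[\frac{1}{1+2E_1^2},\frac{2E_2^2}{1+2E_2^2}]$ to $[E_1^{-2},1-E_2^{-2}]$, where
$E_1$ and $E_2$ are the extension constants of the cell.
\end{abstract}

Classification: 35Q35, 76S05, 47A10

\section{Introduction}
The permeability is the coefficient in Darcy's law, which relates the mean
velocity of a slow flow through a porous medium to the pressure gradient. For
periodic media, the law was derived from the Stokes equations by L.~Tartar
\cite{Tartar}. R.~Lipton and M.~Avellaneda \cite{LA} obtained a law of the same
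form when the obstacles are stationary drops of a second fluid. Its coefficient,
the self-permeability $\bK$, depends on the ratio $z$ of the two viscosities.

The study of effective properties as analytic functions of such a ratio goes
back to D.~Bergman \cite{Bergman}. K.~Golden and G.~Papanicolaou \cite{GP}
derived an integral representation formula (IRF) for the effective conductivity
from the spectral theorem. The extreme ratios $z=0$ and $z=\infty$ were reached
by O.~Bruno \cite{Bruno} for conductivity, and by O.~Bruno and P.~Leo \cite{BL}
for elasticity.

For the self-permeability, C.~Bi, M.-J.~Y.~Ou and S.~Zhang \cite{BOZ} proved that
\begin{equation}\label{old}
\bK=\bK^{(D)}+\int_{\frac{1}{1+2E_1^2}}^{\frac{2E_2^2}{1+2E_2^2}}
\frac{s}{s+t}\,d\bsig(t),\qquad s:=\frac{1}{z-1},
\end{equation}
whenever $-s$ is outside the interval of integration. Here $\bsig$ is a positive
matrix-valued measure independent of $z$, and $E_1,E_2$ are extension constants.
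The formula gives the Darcy permeability $\bK^{(D)}$ at $z=\infty$ and the
permeability $\bK^{(B)}$ of the bubbly fluid at $z=0$; see also the review
\cite{OL}. Their proof builds one power series in $1/z$ and another in $z$ by
solving Stokes problems in the two phases alternately, with four lemmas to
control the terms. Analytic continuation and a representation theorem for
matrix-valued Stieltjes functions then yield \eqref{old}. Afterwards, a
self-adjoint operator $\G$ is used in the region $|s|>1$ to compute the moments
of $\bsig$.

Our aim is to read the whole theorem off this operator. Three observations
suffice. The extension inequalities open gaps in the spectrum of $\G$ next to
$0$ and $1$. The spectral component of the force at $0$ is the Darcy cell
solution. Its component at $1$ vanishes, because a flow confined to the
inclusion has zero mean.

The operator and its spectral resolution are those of \cite[Section 3.1]{BOZ}.
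The idea behind the first observation is also known in other settings. Operators
of this kind come from Poincar\'e's variational problem \cite{KPS}. Their spectra
have been bounded by comparing the energies of the two phases, in the spirit of
\cite{Bruno}, by R.~Lipton and R.~Viator \cite{LV} and by \'E.~Bonnetier,
C.~Dapogny and F.~Triki \cite{BDT} in the scalar case, and by R.~Lipton and
R.~Perera \cite{LP} in elasticity. What we add is that this idea, together with
the other two observations, makes the series and the function theory in
\cite{BOZ} unnecessary. No result of these papers is assumed. We use the
spectral theorem, the trace theorem and two textbook facts stated in Section
\ref{spaces}.

Section \ref{defs} defines $\bK^{(D)}$ and $\bK^{(B)}$. Section \ref{two}
constructs the extensions, solves the two-fluid cell problem and identifies its
two limits. Section \ref{irf} deduces the IRF and the moments of its measure.

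\subsection{Definition of the Limiting Permeabilities}\label{defs}
Let $Q=(0,1)^n$, $n=2,3$. The inclusion $Q_2$ is a connected open set with
Lipschitz boundary $\Gamma$ and outward unit normal $\bn$. We assume that
$\overline{Q_2}\subset Q$ and that $Q_1:=Q\setminus\overline{Q_2}$ is connected.
The fluid in $Q_1$ has viscosity $\mu_1>0$. All fields are complex-valued. With
$e(\bu):=\frac12(\nabla\bu+\nabla^T\bu)$, put
\[
(\bu,\bv)_U:=\int_U 2\mu_1\,e(\bu):\overline{e(\bv)}\,d\by,\qquad
\norm{\bu}_U^2:=(\bu,\bu)_U,\qquad U=Q,\,Q_1,\,Q_2,
\]
and
\begin{align*}
H(Q_1)&:=\{\bv\in H^1(Q_1)^n:\ \dv\bv=0,\ \bv\cdot\bn=0\text{ on }\Gamma,\
\bv\text{ is $Q$-periodic}\},\\
\mathring H(Q_1)&:=\{\bv\in H(Q_1):\ \bv=\bo\text{ on }\Gamma\}.
\end{align*}
For the $j$-th unit vector $\be_j$, consider the problem of finding $\bu\in X$
such that
\begin{equation}\label{limit}
(\bu,\bv)_{Q_1}=\int_{Q_1}\be_j\cdot\bar\bv\,d\by\qquad\forall\,\bv\in X.
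\end{equation}
Its solution is denoted by $\bu_D^j$ when $X=\mathring H(Q_1)$ (a solid obstacle)
and by $\bu_B^j$ when $X=H(Q_1)$ (a bubble). Both exist and are unique by Korn's
inequality \eqref{korn} below. The corresponding permeabilities are
\[
K^{(D)}_{ij}:=\int_{Q_1}\bu_D^j\cdot\be_i\,d\by,\qquad
K^{(B)}_{ij}:=\int_{Q_1}\bu_B^j\cdot\be_i\,d\by .
\]

\section{The two-phase Stokes flow and its limiting cases}\label{two}
We now fill $Q_2$ with a fluid of viscosity $z\mu_1$, $z\in\C$.

\subsection{Function Spaces}\label{spaces}
Let $\mathcal R$ be the space of rigid motions $\bA\by+\mathbf b$, where
$\bA^T=-\bA$. As in \cite{BOZ}, we set
\begin{align*}
H(Q_2)&:=\{\bv\in H^1(Q_2)^n:\ \dv\bv=0,\ \bv\cdot\bn=0\text{ on }\Gamma,\
\bv\perp\mathcal R\text{ in }H^1(Q_2)^n\},\\
H(Q)&:=\{\bv\in H^1(Q)^n:\ \bv|_{Q_1}\in H(Q_1),\ \bv|_{Q_2}\in H(Q_2)\}.
\end{align*}
The version without the condition $\bv\perp\mathcal R$ is treated in Section
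\ref{free}. Every divergence-free $\bv\in H^1(Q_2)^n$ that is tangent to $\Gamma$
has zero mean:
\begin{equation}\label{mean}
\int_{Q_2}v_j\,d\by=\int_{Q_2}\dv(y_j\bv)\,d\by
=\int_\Gamma y_j\,\bv\cdot\bn\,dS=0 .
\end{equation}

We recall two facts about a bounded connected Lipschitz domain $U$. They will be
applied to real and imaginary parts.
\begin{itemize}
\item \emph{Korn's inequality} \cite[Chapter I, Theorem 2.5]{OSY}. On a closed
subspace of $H^1(U)^n$ that contains no nonzero rigid motion, there is a
constant $B_1(U)>0$ with
\begin{equation}\label{korn}
B_1(U)\norm{\bv}_{H^1(U)}\le\norm{\bv}_U .
\end{equation}
\item \emph{Lifting} \cite[Chapter I, Lemma 2.2]{GR}. Every
$\mathbf h\in H^{1/2}(\partial U)^n$ with zero total flux through $\partial U$
is the trace of a divergence-free $\bw\in H^1(U)^n$ with
$\norm{\bw}_{H^1(U)}\le C(U)\norm{\mathbf h}_{H^{1/2}(\partial U)}$.
\end{itemize}
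A periodic rigid motion is constant, and a constant field tangent to $\Gamma$ is
zero by \eqref{mean}. Hence \eqref{korn} holds on $H(Q)$ and $H(Q_1)$, as well as
on $H(Q_2)$. Each $H(U)$ is thus a Hilbert space with inner product
$(\cdot,\cdot)_U$.

\begin{lemma}\label{ext}
There are constants $E_1\ge1$ and $E_2>1$, depending only on the geometry, such
that
\begin{enumerate}
\item[(a)] every $\bv\in H(Q_2)$ has an extension in $H(Q)$ of norm at most
$E_1\norm{\bv}_{Q_2}$;
\item[(b)] every $\bv\in H(Q_1)$ has an extension in $H(Q)$ of norm at most
$E_2\norm{\bv}_{Q_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{i,k\}=\{1,2\}$ and $\bv\in H(Q_i)$. Since $\bv\cdot\bn=0$, lifting gives a
divergence-free $\bw\in H^1(Q_k)^n$ with $\bw=\bv$ on $\Gamma$, and with $\bw=\bo$
on $\partial Q$ if $k=1$. The trace theorem and \eqref{korn} give
$\norm{\bw}_{H^1(Q_k)}\le C\norm{\bv}_{Q_i}$. For $k=1$ we have $\bw\in H(Q_1)$,
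and gluing $\bw$ to $\bv$ proves (a).

For $k=2$ we must also make $\bw$ orthogonal to $\mathcal R$, and by \eqref{mean}
only the rotations matter. Fix $\psi\in C_c^\infty(Q_2)$ with integral $1$. For
skew-symmetric $\bS$ and $\bA$, the field $\bS\nabla\psi$ is divergence-free with
compact support, and integration by parts gives
$(\bS\nabla\psi,\bA\by)_{H^1(Q_2)}=-\bS:\bar\bA$. Choose the skew-symmetric $\bS$
with $\bS:\bar\bA=(\bw,\bA\by)_{H^1(Q_2)}$ for all such $\bA$. Then
$|\bS|\le C\norm{\bw}_{H^1(Q_2)}$ and $\bw+\bS\nabla\psi\in H(Q_2)$. Gluing this
field to $\bv$ proves (b).
\end{proof}

From now on, $E_1$ and $E_2$ are \emph{any} constants as in Lemma \ref{ext}. The
extension constants of \cite{BOZ}, which bound particular extension operators
into $H(Q)$, are one such choice. We write
\[
\alpha:=E_1^2-1,\qquad \beta:=E_2^2-1,\qquad
\Sigma:=[E_1^{-2},\,1-E_2^{-2}],\qquad J:=[-\alpha,\,-1/\beta],
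\]
where an interval with reversed endpoints is empty. Note that $z\in J$ exactly
when $1+(z-1)t=0$ for some $t\in\Sigma$.

\subsection{Weak Solution of the Cell Problem}
The two-fluid cell problem of \cite{BOZ} asks for $\bu^j(z)\in H(Q)$ such that
\begin{equation}\label{cell}
(\bu^j(z),\bv)_{Q_1}+z\,(\bu^j(z),\bv)_{Q_2}=\int_Q\be_j\cdot\bar\bv\,d\by
\qquad\forall\,\bv\in H(Q),
\end{equation}
and the self-permeability is $K_{ij}(z):=\int_Q\bu^j(z)\cdot\be_i\,d\by$.

We regard the two limiting flows as elements of $H(Q)$. The field $\bu_D^j$ is
extended by zero. The field $\bu_B^j$ is continued by the unforced Stokes flow in
$H(Q_2)$ with the same trace. In other words, we take its unique extension in
$H(Q)$ that is orthogonal to all fields vanishing on $Q_1$. By \eqref{mean}, the
integrals defining $\bK^{(D)}$ and $\bK^{(B)}$ may then be taken over $Q$.

By the Riesz theorem, there are $\bg^j\in H(Q)$ and an operator $\G$ on $H(Q)$
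such that
\[
(\bg^j,\bv)_Q=\int_Q\be_j\cdot\bar\bv\,d\by,\qquad
(\G\bu,\bv)_Q=(\bu,\bv)_{Q_2}\qquad\forall\,\bu,\bv\in H(Q).
\]
Then $((I-\G)\bu,\bv)_Q=(\bu,\bv)_{Q_1}$, so $\G$ is self-adjoint with
$0\le\G\le I$. Problem \eqref{cell} reads
\begin{equation}\label{op}
\bigl(I+(z-1)\G\bigr)\bu^j(z)=\bg^j .
\end{equation}
Let $M$ be the projection-valued spectral measure of $\G$. Recall that
$M(\{t\})$ is the orthogonal projection onto $\ker(\G-tI)$. The next lemma
contains the three observations of the introduction.

\begin{lemma}\label{key}
The spectrum of $\G$ lies in $\{0\}\cup\Sigma\cup\{1\}$. Moreover,
$M(\{0\})\bg^j=\bu_D^j$ and $M(\{1\})\bg^j=\bo$.
\end{lemma}

\begin{proof}
By \eqref{korn}, $\ker\G$ consists of the fields vanishing on $Q_2$, and
$\ker(I-\G)$ of those vanishing on $Q_1$. Let $\bu\perp\ker\G$, and let $\bv$
extend $\bu|_{Q_2}$ as in Lemma \ref{ext}(a). Then $\bv-\bu\in\ker\G$ is
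orthogonal to $\bu$, so
\[
\norm{\bu}_Q^2\le\norm{\bv}_Q^2\le E_1^2\norm{\bu}_{Q_2}^2=E_1^2(\G\bu,\bu)_Q .
\]
Thus $\G\ge E_1^{-2}$ on the invariant subspace $(\ker\G)^\perp$, and the
spectrum misses $(0,E_1^{-2})$. Exchanging the two phases gives
\begin{equation}\label{gap}
\norm{\bu}_Q^2\le E_2^2\norm{\bu}_{Q_1}^2=E_2^2((I-\G)\bu,\bu)_Q
\qquad\text{for }\bu\perp\ker(I-\G),
\end{equation}
so the spectrum also misses $(1-E_2^{-2},1)$.

The space $\ker\G$ is $\mathring H(Q_1)$, extended by zero. For $\bv$ in this
space, \eqref{limit} says that $(\bu_D^j,\bv)_Q=(\bg^j,\bv)_Q$. Hence
$M(\{0\})\bg^j=\bu_D^j$. For $\bv\in\ker(I-\G)$, \eqref{mean} gives
$(\bg^j,\bv)_Q=\int_{Q_2}\bar v_j\,d\by=0$. Hence $M(\{1\})\bg^j=\bo$.
\end{proof}

\subsection{Analyticity of the Solution for Large and Small $|z|$}

\begin{theorem}\label{velocity}
For $z\in\C\setminus(J\cup\{0\})$, problem \eqref{cell} has the unique solution
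\begin{equation}\label{u}
\bu^j(z)=\bu_D^j+\int_\Sigma\frac{M(dt)\,\bg^j}{1+(z-1)t}.
\end{equation}
This formula defines an analytic $H(Q)$-valued function on
$(\C\cup\{\infty\})\setminus J$, with $\bu^j(\infty)=\bu_D^j$ and
$\bu^j(0)=\bu_B^j$.
\end{theorem}

\begin{proof}
For $z\in\C\setminus(J\cup\{0\})$, the function $t\mapsto1+(z-1)t$ has no zero on
$\{0\}\cup\Sigma\cup\{1\}$. By Lemma \ref{key} and the spectral theorem,
\eqref{op} is therefore uniquely solvable, with solution \eqref{u}. The factor
$1/(1+(z-1)t)$ is analytic on $(\C\cup\{\infty\})\setminus J$, is locally bounded
there uniformly in $t\in\Sigma$, and vanishes at $z=\infty$. This gives the
analyticity and the value at $\infty$.

Now let $z\to0$ in \eqref{cell}. By \eqref{mean}, the field $\bu^j(0)$ satisfies
\eqref{limit} for all $\bv\in H(Q)$, and hence for all $\bv\in H(Q_1)$ by Lemma
\ref{ext}(b). So it agrees with $\bu_B^j$ on $Q_1$. By \eqref{u} it is orthogonal
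to $\ker(I-\G)$, so $\bu^j(0)=\bu_B^j$ on all of $Q$.
\end{proof}

In particular, $\bu^j$ is the sum of a power series in $1/z$ for $|z|>\alpha$,
and of one in $z$ for $|z|<1/\beta$. These regions contain the regions
$|z|>2E_1^2$ and $|z|<1/(2E_2^2)$ of \cite{BOZ}. The error estimates of that
paper also follow from \eqref{u}, in the form below. They are not needed for the
IRF.

\begin{proposition}\label{rates}
Let $\kappa:=\sqrt{|Q_1|}/B_1(Q_1)$. For $|z|>\alpha$ and for $|z|<1/\beta$,
respectively,
\[
\norm{\bu^j(z)-\bu_D^j}_Q\le\frac{E_1^2\kappa}{|z|-\alpha},\qquad
\norm{\bu^j(z)-\bu_B^j}_Q\le E_2\kappa\,\frac{\beta|z|}{1-\beta|z|}.
\]
Multiplied by $\sqrt{|Q_1|}/B_1(Q)$, the same quantities bound
$|K_{ij}(z)-K_{ij}^{(D)}|$ and $|K_{ij}(z)-K_{ij}^{(B)}|$.
\end{proposition}

\begin{proof}
By \eqref{mean}, $|\int_Qv_i\,d\by|\le\sqrt{|Q_1|}\,\norm{\bv}_{L^2(Q_1)}$ on
$H(Q)$. With \eqref{korn}, this reduces the bounds for $\bK$ to those for
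$\bu^j$. It also gives $\norm{\bg^j}_Q\le\kappa$ and
$\norm{\bu_B^j}_{Q_1}\le\kappa$, so $\norm{\bu_B^j}_Q\le E_2\kappa$ by
\eqref{gap}. For $t\in\Sigma$ we have $(1-t)/t\le\alpha$ and $t/(1-t)\le\beta$.
The first estimate now follows from $|1+(z-1)t|\ge E_1^{-2}(|z|-\alpha)$, and the
second from
\[
\bu^j(z)-\bu^j(0)=\int_\Sigma\frac{-zt}{1-t+zt}\,M(dt)\,\bu^j(0).\qedhere
\]
\end{proof}

\section{Integral representation of $\bK(z)$}\label{irf}
For Borel sets $F\subset\Sigma$, define
\begin{equation}\label{sigma}
\sigma_{ij}(F):=(M(F)\bg^j,\bg^i)_Q .
\end{equation}

\begin{theorem}\label{main}
The matrix-valued measure $\bsig$ is positive semidefinite and independent of
$z$. The self-permeability is analytic on $(\C\cup\{\infty\})\setminus J$, where
it is given by
\begin{equation}\label{new}
\bK=\bK^{(D)}+\int_{[E_1^{-2},\,1-E_2^{-2}]}\frac{s}{s+t}\,d\bsig(t),
\qquad s=\frac1{z-1}.
\end{equation}
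It equals $\bK^{(D)}$ at $z=\infty$ $(s=0)$ and $\bK^{(B)}$ at $z=0$ $(s=-1)$.
In particular, \eqref{old} holds for all
$s\notin[-\frac{2E_2^2}{1+2E_2^2},-\frac1{1+2E_1^2}]$.
\end{theorem}

\begin{proof}
Neither $M$ nor $\bg^j$ depends on $z$, and for $\xi\in\C^n$,
\[
\sum_{i,j}\bar\xi_i\,\sigma_{ij}(F)\,\xi_j
=\Big\lVert M(F)\sum_j\xi_j\bg^j\Big\rVert_Q^2\ge0 .
\]
Since $(\bu,\bg^i)_Q=\int_Q\bu\cdot\be_i\,d\by$ and $1/(1+(z-1)t)=s/(s+t)$, the
inner product of \eqref{u} with $\bg^i$ is \eqref{new}. Theorem \ref{velocity}
gives the analyticity and the two limiting values. Finally, $\Sigma$ lies in the
interval of \eqref{old}, because $\frac1{1+2E_1^2}<E_1^{-2}$ and
$1-E_2^{-2}<1-\frac1{1+2E_2^2}$.
\end{proof}

\subsection{Moments and microstructural information}
Setting $z=1$ and $z=0$ in \eqref{new} gives
\[
\bsig(\Sigma)=\bK(z=1)-\bK^{(D)},\qquad
\bK^{(B)}=\bK^{(D)}+\int_\Sigma\frac{d\bsig(t)}{1-t}.
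\]
For $m\ge1$, the function $t^m$ vanishes at $0$, and $M(\{1\})\bg^j=\bo$. Hence
\eqref{sigma} gives
\[
\int_\Sigma t^m\,d\sigma_{ij}(t)=(\G^m\bg^j,\bg^i)_Q
=\int_Q(\G^m\bg^j)\cdot\be_i\,d\by .
\]
These are the moment relations of \cite[Section 3.2]{BOZ}. As $\bg^j=\bu^j(1)$,
the first moment is $(\bu^j(1),\bu^i(1))_{Q_2}$.

\subsection{The cell problem without the rigid-motion constraint}\label{free}
The condition $\bv\perp\mathcal R$ is part of the setting of \cite{BOZ}, but it
is omitted in \cite{OL}. It is a real restriction, since the nonzero fields
$\bS\nabla\psi$ violate it. The same proof handles the unconstrained problem.

Let $V(Q_2)$ and $V(Q)$ be the spaces defined without this condition. Let
$\mathcal R_0:=\mathcal R\cap V(Q_2)$ be the rigid motions tangent to $\Gamma$,
and let $W$ be their $H^1$-orthogonal complement in $V(Q_2)$. Korn's inequality
holds on $V(Q)$ and on $W$. The first paragraph of the proof of Lemma \ref{ext}
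therefore gives bounded extensions from $W$ and from $H(Q_1)$ into $V(Q)$. All
constants now refer to these spaces.

The kernel of $\G$ becomes $\{\bv\in V(Q):\bv|_{Q_2}\in\mathcal R_0\}$. In the
proof of Lemma \ref{key}, let $\bv$ extend the $W$-component of $\bu|_{Q_2}$. As
before, $\bv-\bu\in\ker\G$ and $\norm{\bv}_Q\le E_1\norm{\bu}_{Q_2}$. Nothing else
changes. All the results above thus hold in $V(Q)$, with $\bu_D^j$ replaced by
$M(\{0\})\bg^j$, also in the definition of $\bK^{(D)}$. This field is the flow
past a solid that is free to spin about its axes of rotational symmetry.

If $\mathcal R_0=\{\bo\}$, then $M(\{0\})\bg^j$ is again $\bu_D^j$. The same is
true if $Q_2$ is symmetric about a point $\mathbf c$, as disks and balls are.
Indeed, the map $\bv\mapsto\bv(2\mathbf c-\cdot)$ on periodic fields is then
unitary on $V(Q)$, preserves $\ker\G$ and fixes $\bg^j$. So it fixes
$M(\{0\})\bg^j$. On $Q_2$ this field is therefore a rigid motion that is even
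about $\mathbf c$. It is thus constant there, and zero by \eqref{mean}. Hence it
is the projection of $\bg^j$ onto $\mathring H(Q_1)$, which is $\bu_D^j$.

\section{Conclusion and future work}
The IRF of \cite{BOZ}, its solid and bubble limits, their rates and the moment
relations all follow from the spectral theorem and Lemma \ref{key}. The measure
is explicit and is confined to a smaller interval. Only a Lipschitz interface is
required, so the theorem also covers the square inclusion used in the
computations of \cite{BOZ}.

To turn \eqref{new} into numerical bounds for the permeability, one needs good
values of $E_1$ and $E_2$ for concrete shapes. Lemma \ref{ext} shows only that
they are finite, and estimating them is a natural next step.

\end{document}
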